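\documentclass[a4paper,12pt]{amsart}
\usepackage[a4paper,scale={0.74,0.76}]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ind}{\mathds{1}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ow}{\overline{\omega}}

\title[A cyclic lemma and Kemperman's formula]{A cyclic lemma and Kemperman's formula\\ for additive fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
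\keywords{Additive L\'evy field, multivariate first passage time, cyclic lemma, ballot theorem, Vervaat transform, Kemperman's formula.}
\subjclass[2020]{60G51, 60G09, 60G60}

\begin{document}

\begin{abstract}
Chaumont and Marolleau obtained a Kemperman-type formula, with a determinant as its weight, for the first hitting times of a spectrally positive additive L\'evy field (spaLf). We prove an identity for the entire field stopped at its first passage time. It holds for every c\`adl\`ag additive field with non decreasing off-diagonal entries and cyclically exchangeable increments. The diagonal entries may jump in both directions and no non-degeneracy condition is needed. The proof rests on a deterministic cyclic lemma in which the determinant is the volume of a torus. This lemma also gives multivariate versions, in continuous time, of Vervaat's transform and of Tak\'acs' ballot theorem. For an arbitrary spaLf we then obtain the law of the hitting time at every level, boundary levels included. Finally we show that no formula of this type holds outside the orthant, or jointly at two non-comparable levels.
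\end{abstract}

\maketitle

\section{Introduction}

An additive field is a random function of $d$ time parameters of the form
\[\X_t={\rm X}^{(1)}_{t_1}+\dots+{\rm X}^{(d)}_{t_d}=\XX_t\one,\qquad \XX_t=(X^{i,j}_{t_j})_{1\le i,j\le d},\qquad t\in\R_+^d,\]
where the columns ${\rm X}^{(j)}$ are c\`adl\`ag $\R^d$-valued processes started at $0$ and $\one={}^t(1,\dots,1)$. We always assume that $X^{i,j}$ is non decreasing for $i\ne j$. Then, among the indices $t$ such that $\X_t\le-r$, there is a least one, the first passage time $\T_r$. When the columns are independent L\'evy processes with no negative jumps, the field is called a spaLf. These fields were studied by Chaumont and Marolleau \cite{cm} in connection with multitype continuous state branching processes, and they are used in the construction of multitype L\'evy trees \cite{ac}.

Let $\varphi_j(\lambda)=\log\e[\exp(-\langle\lambda,{\rm X}^{(j)}_1\rangle)]$, and let $(H)$ be the hypothesis that some $\lambda\in\R_+^d$ satisfies $\varphi_j(\lambda)>0$ for all $j$. The main result of \cite{cm}, Theorem 4.2 there, states that for a spaLf satisfying $(H)$,
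\begin{equation}\label{eq:cm}
\p(\T_r\in\dd t,\,\XX_{\T_r}\in\dd x)\,\dd r=\frac{\det(-x)}{t_1\cdots t_d}\,\p(\XX_t\in\dd x)\,\dd t\;\delta_{-x\one}(\dd r),\qquad r\in\R_+^d.
\end{equation}
It is proved by lattice approximation from the multivariate ballot theorem of Chaumont and Liu \cite{cl}. That theorem comes from a cyclic lemma which counts the good cyclic shifts of an integer valued, downward skip free path; see also Bacher and Schaeffer \cite{bs}. Angtuncio Hern\'andez \cite{an} derived from it a Vervaat transform for discrete fields.

Much more is known when $d=1$. Formula \eqref{eq:cm} is then the identity of Kemperman and Kendall. It follows from Tak\'acs' continuous time ballot theorem \cite{ta,ka} and extends to exchangeable increments, see Chaumont and Ma{\l}ecki \cite{cma}. First passage bridges are obtained from bridges by a random cyclic shift, see Vervaat \cite{ve} and Bertoin, Chaumont and Pitman \cite{bcp}. After integration over $r$, the identity survives the presence of negative jumps, as a form of the classical formulas for ladder processes \cite[Chap.~VI]{be}, \cite{al}. We know of no continuous time counterpart of these facts for $d\ge2$, and our aim is to provide one.\\

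Section \ref{sec:det} is deterministic. We extend a path of length $t$ and terminal matrix $x$ periodically, and show that its good cyclic shifts are parametrized by the torus $\R^d/x\Z^d$, of volume $\det(-x)$. No regularity beyond the c\`adl\`ag property is used. Section \ref{sec:kem} contains our main result, Theorem \ref{th:main}. It gives the law of the field stopped at $\T_r$ as a cyclic shift of the field stopped at a deterministic time. In particular,
\begin{equation}\label{eq:intro}
\int_{r\in\R^d}\p(\T_r\in\dd t,\,\XX_{\T_r}\in\dd x)\,\dd r=\frac{\det(-x)}{t_1\cdots t_d}\,\p(\XX_t\in\dd x)\,\dd t\quad\mbox{on }\{x\one\le0\},
\end{equation}
for $t\in(0,\infty)^d$ and for every field with cyclically exchangeable increments. Neither $(H)$, nor the L\'evy property, nor the absence of negative jumps is required.

In Section \ref{sec:fixed} we return to spaLf's. Formula \eqref{eq:cm} is an identity for almost every $r$, so it does not directly cover levels such as $s{\rm e}_i$, which correspond to ancestors of a single type. Theorem \ref{th:fixed} gives the law at every level, where additional terms appear. It yields the formula of \cite[Corollary 3.1]{cm} for the L\'evy measure of $s\mapsto\T_{s{\rm e}_i}$, on the open orthant, without any density assumption. Lastly, the joint law at two non-comparable levels is left open in \cite{cm}. We represent it in terms of bridges in Corollary \ref{cor:bridge}, and Proposition \ref{prop:no} shows that it admits no Kemperman-type formula. The same proposition shows that the restriction $x\one\le0$ in \eqref{eq:intro} cannot be removed.

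\section{A cyclic lemma in the deterministic setting}\label{sec:det}

Set $[d]=\{1,\dots,d\}$. Inequalities between vectors, minima $s\wedge t$, products $s\circ t$ and quotients $s/t$ are taken coordinatewise, and $s\ll t$ means that $s_i<t_i$ for all $i$. Boxes such as $[s,t]$ or $(0,t]$ are products of intervals, and ${\rm e}_i$ is the $i$-th unit vector.

\begin{definition}
A path is a matrix valued function $\omega_s=(\omega^{i,j}(s_j))_{i,j\in[d]}$, indexed by $\R_+^d$, by $\R^d$ or by a box $[0,t]$, such that $\omega_0=0$, all the $\omega^{i,j}$ are c\`adl\`ag, and $\omega^{i,j}$ is non decreasing for $i\ne j$. In the last case $t$ is the length of $\omega$. We set $\ow_s=\omega_s\one$ and
\[S_r(\omega)=\{s:\ow_s\le-r\},\qquad r\in\R^d.\]
\end{definition}

The first part of the next lemma is the usual least element argument for functions with monotone off-diagonal dependence \cite{tam}; compare with \cite[Lemma 2.1]{cm}.

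\begin{lemma}\label{lem:least}
\begin{itemize}
\item[$1.$] The set $S_r(\omega)$ is stable under $\wedge$. If it is non empty and bounded below, it has a least element $u$.
\item[$2.$] If $\omega$ has no negative jumps, then $\ow_u=-r$ in each of the following cases: the index set is $\R^d$; $u\gg0$; $r\ge0$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $s,s'\in S_r(\omega)$ and $i\in[d]$, with $s_i\le s_i'$ say. The off-diagonal entries are non decreasing, so the $i$-th coordinates satisfy $\ow^{\,i}_{s\wedge s'}\le\ow^{\,i}_s\le-r_i$. This proves stability. Taking finite minima, we get a non increasing sequence in $S_r(\omega)$ which converges to the coordinatewise infimum $u$. Then $u\in S_r(\omega)$ by right continuity.

Suppose that there are no negative jumps and that $\ow^{\,i}_u<-r_i$. If $u_i$ can be decreased within the index set, then $u-\varepsilon{\rm e}_i\in S_r(\omega)$ for small $\varepsilon>0$, which is impossible. Otherwise $u_i=0$, so that $\ow^{\,i}_u\ge0$ and $r_i<0$. This is excluded in the three cases.
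\end{proof}

For a path indexed by $\R_+^d$ or $[0,t]$, we write $\T_r(\omega)$ for the least element of $S_r(\omega)$, and $\T_r(\omega)=\infty$ if this set is empty. The set $\{(r,\omega,s):\T_r(\omega)\le s\}$ is the projection of a Borel set. Hence $\T$ is universally measurable, and so are the similar maps below. All measures are completed.

Let $\omega$ have length $t\gg0$. Its periodic extension $\omega^*$ is the path indexed by $\R^d$ which agrees with $\omega$ on $[0,t]$ and satisfies $\omega^{*\,i,j}(s+t_j)=\omega^{*\,i,j}(s)+\omega^{i,j}(t_j)$. The cyclic shift of $\omega$ by $u\in\R^d$ is
\[(\theta_u\omega)_s=\omega^*_{u+s}-\omega^*_u,\qquad s\in[0,t].\]
It has the same length and terminal value as $\omega$, and depends on $u_j$ only modulo $t_j$.

\begin{theorem}[Cyclic lemma]\label{th:cyclic}
Let $\omega$ be a path of length $t\gg0$ such that $\ow_t\le0$, and set $M=-\omega_t$.
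\begin{itemize}
\item[$1.$] For $\rho,u\in\R^d$, the point $u$ is the least element of $S_\rho(\omega^*)$ if and only if $\T_r(\theta_u\omega)=t$, where $r=\rho+\ow^*_{u-t}$.
\item[$2.$] We have $\det M\ge0$. If $\det M=0$, no set $S_\rho(\omega^*)$ has a least element. If $\det M>0$, then $M^{-1}$ has nonnegative entries, every $S_\rho(\omega^*)$ has a least element $U_\rho$, and
\begin{equation}\label{eq:equiv}
U_{\rho+Mn}=U_\rho+t\circ n,\qquad\rho\in\R^d,\ n\in\Z^d.
\end{equation}
\item[$3.$] The set $C(\omega)=\{\rho:U_\rho\mbox{ exists and lies in }(0,t]\}$ has Lebesgue measure $\det M$. If $\det M>0$, it is a fundamental domain of the lattice $M\Z^d$.
\end{itemize}
\end{theorem}
\begin{proof}
Write $S_\rho=S_\rho(\omega^*)$. For $n\in\Z^d$ we have $\ow^*_{u+t\circ n}=\ow^*_u-Mn$, and therefore
\begin{equation}\label{eq:trans}
S_\rho+t\circ n=S_{\rho+Mn}.
\end{equation}

1. Since $\theta_u\omega=\theta_{u-t}\omega$, the condition $\T_r(\theta_u\omega)=t$ means that $S_\rho\cap[u-t,u]=\{u\}$. This holds if $u$ is the least element of $S_\rho$. Conversely, assume that it holds and that some $w\in S_\rho$ is not $\ge u$. Let $k$ be the least nonnegative integer such that $w+kt\ge u-t$. Then $w+kt$ is not $\ge u$, by assumption if $k=0$ and by minimality otherwise. As $M\one\ge0$, \eqref{eq:trans} gives $w+kt\in S_\rho$. So $(w+kt)\wedge u$ is an element of $S_\rho\cap[u-t,u]$ different from $u$, a contradiction.

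2. The off-diagonal entries of $M$ are nonpositive. Call a non empty set $J\subset[d]$ degenerate if $(M\one)_i=0$ and $M_{i,j}=0$ for all $i\in J$, $j\notin J$. Suppose that such a set exists, with indicator vector $\one_J$. Then $M$ is block triangular with a singular diagonal block, so $\det M=0$. Moreover $M\one_J\le0$. By \eqref{eq:trans}, $S_\rho-t\circ\one_J\subset S_\rho$, and $S_\rho$ has no least element.

Suppose now that no set is degenerate. Let $Mv\ge0$ and $m=\min_iv_i$. If $m<0$, then for each $i$ with $v_i=m$, all the terms on the right of
\[0\le(Mv)_i=m(M\one)_i+\sum_jM_{i,j}(v_j-m)\]
are nonpositive, hence zero. The set $\{i:v_i=m\}$ would then be degenerate. So $Mv\ge0$ implies $v\ge0$, which shows that $M$ is invertible and that $M^{-1}$ has nonnegative entries. The same applies to $M+s\,{\rm Id}$ for all $s>0$, so $\det M>0$ by continuity.

The function $u\mapsto\ow^*_u+M(u/t)$ is periodic, so its coordinates are bounded in absolute value by some $c$. It follows that $t\circ M^{-1}(\rho+c\one)\in S_\rho$, and that every $u\in S_\rho$ satisfies $u/t\ge M^{-1}(\rho-c\one)$. Thus $U_\rho$ exists by Lemma \ref{lem:least}, and \eqref{eq:equiv} follows from \eqref{eq:trans}.

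3. If $\det M=0$, then $C(\omega)$ is empty. Otherwise, by \eqref{eq:equiv}, each $\rho$ has exactly one translate $\rho+Mn$ in $C(\omega)$.
\end{proof}

Suppose that $\omega$ is integer valued, moves only at integer times, has diagonal steps $\ge-1$, and that $t$ has integer coordinates. Then $C(\omega)$ is a union of unit cubes, one for each good shift, and we recover the count of \cite[Lemma 3.3]{cl}. The idea of obtaining a determinant as the size of a quotient by a lattice is familiar from the theory of sandpile groups and abelian networks \cite{bl}.

When $\det M>0$, we define the \emph{Vervaat transform} of $\omega$ by
\[\mathcal V(\omega,z)=\big(\rho+\ow^*_{U_\rho-t},\ \theta_{U_\rho}\omega\big),\qquad\rho=Mz,\quad z\in[0,1)^d.\]
By part 1, it consists of a level $r$ and of a path whose first passage time at level $-r$ is $t$. If $\omega$ has no negative jumps, then $r=-\ow_t$ by Lemma \ref{lem:least}. The right-hand side above is $M\Z^d$-periodic in $\rho$. So part 3 gives, for every measurable $F\ge0$,
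\begin{equation}\label{eq:torus}
\int_{C(\omega)}F\big(\rho+\ow^*_{U_\rho-t},\theta_{U_\rho}\omega\big)\,\dd\rho=\det M\int_{[0,1)^d}F(\mathcal V(\omega,z))\,\dd z.
\end{equation}
Both sides are read as $0$ when $\det M=0$. For $d=1$, $\mathcal V$ is the shift at a uniformly chosen level used in \cite{bcp}.

In the next result the good shifts are measured on the time axes.

\begin{proposition}\label{prop:area}
In the setting of Theorem $\ref{th:cyclic}$, assume that for some $c>0$ all the functions $s\mapsto\omega^{j,j}(s)+cs$ are non decreasing. Let $\dot\omega_u=(\dot\omega^{i,j}(u_j))_{i,j}$ be the matrix of derivatives, which exists almost everywhere, and let $\mathcal G=\{u\in(0,t]:\T_{-\ow_t}(\theta_u\omega)=t\}$. Then
\[\int_{\mathcal G}|\det\dot\omega_u|\,\dd u=\det(-\omega_t).\]
\end{proposition}
\begin{proof}
By Theorem \ref{th:cyclic}, $u\in(0,t]$ belongs to $\mathcal G$ if and only if $u=U_\rho$ with $\rho=-\ow_u$. In particular $\mathcal G$ is empty if $\det M=0$. Let $\det M>0$. By Lemma \ref{lem:least}, $\ow^*_{U_\rho}=-\rho$ for all $\rho$. So $u\mapsto-\ow_u$ is a bijection from $\mathcal G$ onto $C(\omega)$, with inverse $U$.

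For $h\ge0$, the points $u=U_\rho$ and $u'=U_{\rho+h{\rm e}_j}$ satisfy $u\le u'$, whence
\[h=\ow^{*\,j}_u-\ow^{*\,j}_{u'}\le\omega^{*\,j,j}(u_j)-\omega^{*\,j,j}(u_j')\le c\,(u_j'-u_j).\]
Thus, on each line parallel to ${\rm e}_j$, the $j$-th coordinate $U^{(j)}$ of $U$ has a Lipschitz inverse. By Fubini's theorem, $\{\rho:U_\rho^{(j)}\in N\}$ is null for every null Borel set $N\subset\R$.

Choose null Borel sets $N_j\ni t_j$ outside which the $j$-th column of $\omega$ is differentiable, and let $\mathcal G'=\{u\in\mathcal G:u_j\notin N_j,\ j\in[d]\}$. The image of $\mathcal G'$ under $-\ow$ is $C(\omega)$ up to a null set. On $\mathcal G'$ the map $-\ow$ is injective and differentiable, with Jacobian matrix $-\dot\omega$. For any such map on a measurable set, the measure of the image is the integral of the absolute value of the Jacobian determinant \cite[Theorem 263D]{fr}. Part 3 of Theorem \ref{th:cyclic} concludes the proof.
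\end{proof}

\section{Kemperman's formula for additive fields}\label{sec:kem}

For $u\le v$, let $\omega^{[u,v]}$ be the path $s\mapsto\omega_{u+s}-\omega_u$ of length $v-u$, and set $\omega^{[v]}=\omega^{[0,v]}$. We write $\alpha\cdot\beta$ for the concatenation, column by column, of two paths of finite length. Thus $\theta_u\omega^{[t]}=\omega^{[u,t]}\cdot\omega^{[u]}$ for $u\in[0,t]$.

Let $\XX$ be a random path indexed by $\R_+^d$, and set $\X=\XX\one$ and $\T_r=\T_r(\XX)$. Fix a box $B=\prod_j(0,b_j)$, with $0<b_j\le\infty$.

\begin{definition}
The field $\XX$ has cyclically exchangeable increments on $B$ if $\theta_u\XX^{[t]}$ and $\XX^{[t]}$ have the same law for all $t\in B$ and $u\in[0,t]$.
\end{definition}

This holds on $B=(0,\infty)^d$ if the columns are independent L\'evy processes, whatever the signs of the jumps of the $X^{j,j}$. It holds on a bounded box if the columns are independent processes with exchangeable increments on $[0,b_j]$, for instance L\'evy bridges. It is also preserved by mixtures.

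\begin{theorem}\label{th:main}
Assume that $\XX$ has cyclically exchangeable increments on $B$, and let $\zeta$ be uniform on $[0,1)^d$ and independent of $\XX$. Then for every measurable $F\ge0$,
\begin{multline}\label{eq:main}
\int_{\R^d}\e\Big[F\big(r,\XX^{[\T_r]}\big);\ \T_r\in B,\ \X_{\T_r}\le0\Big]\,\dd r\\
=\int_B\e\Big[\frac{\det(-\XX_t)}{t_1\cdots t_d}\,F\big(\mathcal V(\XX^{[t]},\zeta)\big);\ \X_t\le0\Big]\,\dd t.
\end{multline}
In particular, \eqref{eq:intro} holds for $t\in B$. If $\XX$ has no negative jumps, then \eqref{eq:cm} holds for $t\in B$.
\end{theorem}

The only probabilistic ingredient is that two pieces of the field can be exchanged even when one of them ends at a first passage time.

\begin{lemma}\label{lem:swap}
Let $\rho\in\R^d$ and $u\in B$. Set $\tau=\T_\rho(\XX)$ and $\tau'=\T_\rho(\XX_{u+\cdot}-\XX_u)$. Then for every measurable $G\ge0$,
\[\e\big[G(\XX^{[\tau]},\XX^{[\tau,\tau+u]});\ u+\tau\in B\big]=\e\big[G(\XX^{[u,u+\tau']},\XX^{[u]});\ u+\tau'\in B\big].\]
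\end{lemma}
\begin{proof}
Let $v\ge0$ satisfy $u+v\in B$. Cutting $\XX^{[u+v]}$ and $\theta_u\XX^{[u+v]}$ at time $v$, we see that $(\XX^{[v]},\XX^{[v,v+u]})$ and $(\XX^{[u,u+v]},\XX^{[u]})$ have the same law.

By a monotone class argument we may take $G(\beta,\alpha)=g(\beta)h(\alpha)$, where $g$ is bounded and measurable and $h$ is a bounded continuous function of finitely many values of $\alpha$. Let $\tau_n$ and $\tau_n'$ be obtained by rounding the coordinates of $\tau$ and $\tau'$ up to multiples of $2^{-n}$. We have $\tau\le v$ if and only if $\T_\rho(\XX^{[v]})\ne\infty$, and then these two times are equal. So $g(\XX^{[\tau]})\ind_{\{\tau_n=v\}}$ is a function of $\XX^{[v]}$. The same function of $\XX^{[u,u+v]}$ is $g(\XX^{[u,u+\tau']})\ind_{\{\tau_n'=v\}}$. Summing over $v$, we get
\[\e\big[g(\XX^{[\tau]})h(\XX^{[\tau_n,\tau_n+u]});\,u+\tau_n\in B\big]=\e\big[g(\XX^{[u,u+\tau']})h(\XX^{[u]});\,u+\tau_n'\in B\big].\]
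Since $B$ is open and the paths are right continuous, the result follows as $n\to\infty$.
\end{proof}

\noindent{\it Proof of Theorem $\ref{th:main}$.} For $\rho\in\R^d$ and paths $\alpha,\beta$ of lengths $u,v$, set
\[G_\rho(\beta,\alpha)=\frac{F(\rho-\overline\alpha_u,\alpha\cdot\beta)}{(u_1+v_1)\cdots(u_d+v_d)}\]
if the three conditions
\begin{equation}\label{eq:cond}
v\gg0,\qquad\overline\alpha_u+\overline\beta_v\le0,\qquad\T_{\rho-\overline\alpha_u}(\alpha\cdot\beta)=u+v
\end{equation}
hold, and $G_\rho(\beta,\alpha)=0$ otherwise.

Let $\omega$ have length $t\gg0$, with $\ow_t\le0$. If $\rho\in C(\omega)$, then $U_\rho=\T_\rho(\omega)$, because $\omega^*=\omega$ on $[0,t]$. Next let $\rho$ be such that $v=\T_\rho(\omega)\in(0,t]$, and put $\beta=\omega^{[v]}$ and $\alpha=\omega^{[v,t]}$. Then $\theta_v\omega=\alpha\cdot\beta$ and $\ow^*_{v-t}=-\overline\alpha_{t-v}$. By part 1 of Theorem \ref{th:cyclic}, $\rho\in C(\omega)$ if and only if the last condition in \eqref{eq:cond} holds. So \eqref{eq:torus} shows that the right-hand side of \eqref{eq:main} equals
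\[\int_{\R^d}\dd\rho\;\e\int_BG_\rho(\XX^{[\tau]},\XX^{[\tau,t]})\ind_{\{\tau\le t\}}\,\dd t,\qquad\mbox{where }\tau=\T_\rho.\]
Substitute $t=\tau+u$, then apply Fubini's theorem and Lemma \ref{lem:swap}. The expression becomes
\[\int_B\dd u\;\e\int_{\R^d}G_\rho(\XX^{[u,u+\tau']},\XX^{[u]})\ind_{\{u+\tau'\in B\}}\,\dd\rho.\]

Now substitute $r=\rho-\X_u$. The point $u+\tau'$ is the least element of $\{s\in S_r(\XX):s\ge u\}$, and the concatenation $\XX^{[u]}\cdot\XX^{[u,u+\tau']}$ is $\XX^{[u+\tau']}$. Hence the first and last conditions in \eqref{eq:cond} hold together if and only if $\T_r$ is finite and $\T_r\gg u$. In that case $\T_r=u+\tau'$, and the middle condition reads $\X_{\T_r}\le0$. We arrive at
\[\int_{\R^d}\e\bigg[\frac{F(r,\XX^{[\T_r]})}{T_r^{(1)}\cdots T_r^{(d)}}\int_B\ind_{\{u\ll\T_r\}}\,\dd u;\ \T_r\in B,\ \X_{\T_r}\le0\bigg]\dd r,\]
which is the left-hand side of \eqref{eq:main}.

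Cyclic shifts preserve the length and the terminal value, so \eqref{eq:intro} follows. If there are no negative jumps, Lemma \ref{lem:least} gives $r=-\X_{\T_r}$ on $\{\T_r\in B\}$, and we obtain \eqref{eq:cm}. Note that no mass is lost on the boundary of the orthant, since a finite $\T_r$ is $\gg0$ as soon as $r\gg0$. \hfill$\Box$

\begin{remark}\label{rem:marks}
Each column may carry finitely many further c\`adl\`ag coordinates, or marks. These are shifted and concatenated with the column, but do not enter the definitions of $\T_r$ and of the determinant. Theorem $\ref{th:main}$ and its proof are unchanged for marked fields with cyclically exchangeable increments.
\end{remark}

Let $Q$ be the measure $\dd r\,\dd\p$ restricted to $\{\T_r\in B,\ \X_{\T_r}\le0\}$. By \eqref{eq:intro}, the law of $(\T_r,\XX_{\T_r})$ under $Q$ is $\sigma$-finite, so we may condition on this pair. Let $\p^{t,x}$ be a jointly measurable version of the law of the bridge, that is of $\XX^{[t]}$ given $\XX_t=x$.

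\begin{corollary}\label{cor:bridge}
Under $Q$, the following holds conditionally on $(\T_r,\XX_{\T_r})=(t,x)$, for almost every $(t,x)$. Here $\omega$ has law $\p^{t,x}$, and $\zeta$ is uniform on $[0,1)^d$ and independent of the rest.
\begin{itemize}
\item[$1.$] The pair $(r,\XX^{[\T_r]})$ has the law of $\mathcal V(\omega,\zeta)$. Conversely, $\theta_{t\circ\zeta}\XX^{[\T_r]}$ has law $\p^{t,x}$.
\item[$2.$] If $\XX$ has no negative jumps, then $r=-x\one$ and the field $\{\T_{r'},\,r'\in[0,r]\}$ has the law of $\{U_{r'-x\zeta}-U_{-x\zeta},\,r'\in[0,r]\}$, where $U$ is built from $\omega$. The conditional mean of $\T_{r'}$ is $t\circ(-x)^{-1}r'$.
\end{itemize}
\end{corollary}
\begin{proof}
The first statement is the disintegration of \eqref{eq:main}. Any shift followed by an independent uniform shift is a uniform shift, and a uniform shift preserves $\p^{t,x}$ for almost every $(t,x)$. This gives the converse.

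For part 2, we have $\ow^*_{U_\rho}=-\rho$ and $U_\rho\le U_{\rho+r'}\le U_{\rho+r}=U_\rho+t$. Therefore $\T_{r'}(\theta_{U_\rho}\omega)=U_{\rho+r'}-U_\rho$. Finally, the function $\rho\mapsto U_\rho-t\circ(-x)^{-1}\rho$ is bounded and $x\Z^d$-periodic, so its mean over the torus is unchanged by the translation $r'$.
\end{proof}

In the case of bounded variation, we also obtain a ballot theorem at a fixed time. For $d=1$ it is the theorem of Tak\'acs \cite{ta}.

\begin{corollary}
Fix $t\gg0$ and assume that $\theta_u\XX^{[t]}$ has the law of $\XX^{[t]}$ for all $u$. Assume also that $X^{i,j}_s=a_{i,j}s+\xi^{i,j}_s$, where $a$ is a deterministic invertible matrix and the $\xi^{i,j}$ are non decreasing with zero derivative almost everywhere. Then
\[\p\big(\T_{-\X_t}=t\,\big|\,\XX_t\big)=\frac{\det(-\XX_t)}{|\det a|\;t_1\cdots t_d}\qquad\mbox{a.s. on }\{\X_t\le0\}.\]
\end{corollary}
\begin{proof}
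By Proposition \ref{prop:area}, the set of good shifts has Lebesgue measure $\det(-\XX_t)/|\det a|$. It remains to apply a uniform shift to $\XX^{[t]}$, which changes neither its law nor $\XX_t$.
\end{proof}

\section{On the law of $(\T_r,\XX_{\T_r})$ at fixed levels}\label{sec:fixed}

From now on $\XX$ is a spaLf, and $(H)$ is not assumed. The hitting time of \cite{cm} is the least $s\in[0,\infty]^d$ such that $\sum_jX^{i,j}_{s_j-}\le-r_i$ whenever $s_i<\infty$, see Lemma 2.1 there. By Proposition 3.1 of the same paper, for fixed $r\ge0$ the columns a.s.\ do not jump at its finite coordinates. Since $\X_{s-}\le\X_s$, that time is a.s.\ finite in all coordinates exactly when our $\T_r$ is finite, and the two then coincide. Infinite coordinates are treated in Remark \ref{rem:inf}.

For a non empty set $I\subset[d]$, let $\R_+^I=\{t\in\R_+^d:t_j=0,\ j\notin I\}$, let $O_I$ be the set of $t\in\R_+^I$ such that $t_j>0$ for all $j\in I$, and write $x_I=(x_{i,j})_{i,j\in I}$. For $r\in\R_+^d$ and $\varepsilon>0$, define a measure on $\R_+^I\times M_d(\R)$ by
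\[\Lambda^I_{r,\varepsilon}(\dd t,\dd x)=\varepsilon^{-|I|}\,\ind_{\{r_i<-(x\one)_i<r_i+\varepsilon,\ i\in I\}}\,\p(\XX_t\in\dd x)\prod_{j\in I}\dd t_j.\]
Its limit will play the role of a density of the field at the point $-r$. We omit the superscript when $I=[d]$.

\begin{theorem}\label{th:fixed}
Let $\XX$ be any spaLf.
\begin{itemize}
\item[$1.$] For all $I$ and $r\in\R_+^d$, the measures $\Lambda^I_{r,\varepsilon}$ converge vaguely to a Radon measure $\Lambda_r^I$ as $\varepsilon\to0$. The map $r\mapsto\Lambda_r^I$ is vaguely continuous on $\R_+^d$.
\item[$2.$] For every $r\in\R_+^d\setminus\{0\}$, on $\R_+^d\times M_d(\R)$,
\begin{equation}\label{eq:fixed}
\p(\T_r\in\dd t,\,\XX_{\T_r}\in\dd x)=\sum_{\emptyset\ne I\subset[d]}\ind_{\{t\in O_I,\ x\one=-r\}}\,\frac{\det(-x_I)}{\prod_{j\in I}t_j}\,\Lambda_r^I(\dd t,\dd x).
\end{equation}
\end{itemize}
\end{theorem}
\begin{proof}
Let $P_r$ be the law of $(\T_r,\XX_{\T_r})$ on $\{\T_r\ne\infty\}$. We first prove part 1 for $I=[d]$, together with the identity
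\begin{equation}\label{eq:top}
P_r(\dd t,\dd x)=\frac{\det(-x)}{t_1\cdots t_d}\,\Lambda_r(\dd t,\dd x)\quad\mbox{on }\{t\gg0\},\quad\mbox{for every }r\in\R_+^d.
\end{equation}

Suppose first that $\p(\X_t\ll0)=0$ for all $t$. Then $\Lambda_{r,\varepsilon}=0$, and we must show that $P_r(t\gg0)=0$. If $\T_r=t\gg0$, Theorem \ref{th:cyclic}, applied with $u=t$, shows that $M=-\XX_t$ has a nonnegative inverse. Rounding up a large multiple of $M^{-1}\one$, we find $n\in\mathbb N^d$ with $\XX_tn\ll0$. By right continuity, $\XX_sn\ll0$ for some rational $s$. So if $P_r(t\gg0)>0$, there are deterministic $s$ and $n$, and a matrix $x$ in the support of $\XX_s$, such that $xn\ll0$. The columns are independent L\'evy processes, so $x\,{\rm diag}(n)$ lies in the support of $\XX_{s\circ n}$. Hence $\p(\X_{s\circ n}\ll0)>0$, a contradiction.

Suppose now that $\p(\X_t\ll0)>0$ for some $t$, so that $P_r\ne0$ for some $r\gg0$. For a Borel set $A\subset(0,\infty)^d$, put
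\[\Gamma_A(\dd t,\dd x)=\ind_{\{-x\one\in A\}}\,\p(\XX_t\in\dd x)\,\dd t.\]
The dyadic approximation used in Lemma \ref{lem:swap} shows that, given $\T_r\ne\infty$, the field $\XX_{\T_r+\cdot}-\XX_{\T_r}$ is a copy of $\XX$ independent of $\XX^{[\T_r]}$. For $r\ge0$ we have $\X_{\T_r}=-r$, and every $t$ with $\X_t\le-r$ satisfies $t\ge\T_r$. Consequently
\begin{equation}\label{eq:conv}
P_{r+r'}=P_r*P_{r'},\qquad\Gamma_{r+A}=P_r*\Gamma_A,\qquad r,r'\in\R_+^d.
\end{equation}

We use the linear coordinates $(y,-x\one)$ for $(t,x)$, where $y\in\R_+^N$ collects $t$ and the off-diagonal entries of $x$. A hat denotes the Laplace transform of the $y$-marginal at a point $\eta\in(0,\infty)^N$. The function $r\mapsto\widehat P_r$ is multiplicative, takes its values in $[0,1]$, and is positive at some $r\gg0$. So $\widehat P_r=e^{-\langle\Phi,r\rangle}$ for some $\Phi=\Phi(\eta)\in\R_+^d$. Next, $A\mapsto\widehat\Gamma_A$ is a finite measure $\gamma$ on $(0,\infty)^d$. By \eqref{eq:conv}, the measure $e^{\langle\Phi,r\rangle}\gamma(\dd r)$ is invariant under translations by $\R_+^d$, so it is a multiple of Lebesgue measure. Thus, for some finite $c=c(\eta)$,
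\begin{equation}\label{eq:gamma}
\widehat\Gamma_A=c\int_Ae^{-\langle\Phi,r\rangle}\,\dd r,\qquad\mbox{and so}\qquad\lim_{\varepsilon\to0}\widehat\Lambda_{r,\varepsilon}=c\,e^{-\langle\Phi,r\rangle},\quad r\in\R_+^d.
\end{equation}

Recall the continuity theorem: if the Laplace transforms of measures on $\R_+^N$ have finite limits on $(0,\infty)^N$, then the measures converge vaguely to a measure whose transform is the limit (see \cite[XIII.1]{fe}; the proof is the same for all $N$). It shows that $\Lambda_{r,\varepsilon}$ converges vaguely to a measure $\Lambda_r$, carried by $\{x\one=-r\}$, with $\widehat\Lambda_r=ce^{-\langle\Phi,r\rangle}$. It also shows that $\Lambda_r$ and $P_r$ are vaguely continuous in $r\in\R_+^d$. By \eqref{eq:gamma}, the $y$-marginals of $\Gamma_A$ and $\int_A\Lambda_r\,\dd r$ agree for every $A$, hence these two measures are equal.

Let $f$ be continuous with compact support in $\{t\gg0\}$. By Theorem \ref{th:main}, the integrals of $f$ against the two sides of \eqref{eq:top} agree for almost every $r$. Both are continuous on $\R_+^d$, so they agree everywhere. This proves \eqref{eq:top}.

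For a general $I$, apply the same argument to the spaLf $(X^{i,j})_{i,j\in I}$, with the marks $X^{i,j}$, $i\notin I$, $j\in I$, see Remark \ref{rem:marks}. The marks are nonnegative and are included in $y$. This gives part 1. It also shows the following. If $\T_r^I$ is the least $t\in\R_+^I$ such that $\X^i_t\le-r_i$ for all $i\in I$, then the law of $(\T_r^I,\XX_{\T_r^I})$ on $\{t\in O_I\}$ is $\det(-x_I)\prod_{j\in I}t_j^{-1}\Lambda_r^I$.

It remains to compare $\T_r$ with $\T_r^I$. If $\T_r\in\R_+^I$, then $\T_r^I\le\T_r$. The coordinates $\X^i$, $i\notin I$, are non decreasing on $\R_+^I$, so $\T_r^I\in S_r(\XX)$. Hence $\T_r^I=\T_r$ and $\X_{\T_r^I}=-r$. Conversely, if $\X_{\T_r^I}=-r$, then $\T_r\le\T_r^I$, so $\T_r\in\R_+^I$. Since the sets $O_I$ partition $\R_+^d\setminus\{0\}$, we obtain \eqref{eq:fixed}.
\end{proof}

\begin{remark}\label{rem:inf}
Theorem $\ref{th:fixed}$ also gives the law on $[0,\infty]^d$ of the hitting time of \cite{cm}, which we still denote by $\T_r$. Call $K\subset[d]$ closed if $X^{i,j}\equiv0$ for all $i\in K$, $j\notin K$. A nonzero subordinator tends to $\infty$, so the set of finite coordinates of $\T_r$ is a.s.\ closed. If $K$ is closed, then $\T_{r,K}=(T_r^{(k)})_{k\in K}$ is the hitting time of the subfield indexed by $K$. Indeed, solutions of the full system restrict to $K$, and solutions on $K$ extend by the value $\infty$. Let $\overline L$ be the smallest closed set containing $L$. For any $K$ and any bounded measurable $f$, inclusion-exclusion gives
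\[\e\big[f(\T_{r,K});\ \{k:T_r^{(k)}<\infty\}=K\big]=\sum_{L\supset K}(-1)^{|L\setminus K|}\,\e\big[f(\T_{r,K});\ T_r^{(k)}<\infty,\ k\in\overline L\big].\]
Each term on the right is given by \eqref{eq:fixed} for the subfield indexed by $\overline L$.
\end{remark}

By \cite[Theorem 3.1]{cm}, hypothesis $(H)$ is equivalent to $P_r\ne0$ for all $r\ge0$. In that case $(P_{s{\rm e}_i})_{s\ge0}$ is the semigroup of a possibly killed L\'evy process, $s\mapsto(\T_{s{\rm e}_i},\XX_{\T_{s{\rm e}_i}})$. Let $\nu_i$ be its L\'evy measure.

\begin{corollary}\label{cor:levy}
Under $(H)$, on $\{t\gg0\}$,
\[\nu_i(\dd t,\dd x)=\frac{\det(-x_{[d]\setminus\{i\}})}{t_1\cdots t_d}\,\Lambda_0(\dd t,\dd x),\]
where the empty determinant is $1$. If all the $X^{j,k}$, $j\ne k$, are strictly increasing, then every jump of $s\mapsto\T_{s{\rm e}_i}$ is $\gg0$.
\end{corollary}
\begin{proof}
If $-x\one=s{\rm e}_i$, adding the other columns to the $i$-th one shows that $\det(-x)=s\det(-x_{[d]\setminus\{i\}})$. Away from the origin, $\nu_i$ is the vague limit of $s^{-1}P_{s{\rm e}_i}$ as $s\to0$, see \cite[Exercise I.1]{be}. The formula follows from \eqref{eq:top} and the continuity of $\Lambda_r$ at $0$.

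Under the second assumption, a jump of $T^{(k)}$ makes $X^{j,k}_{T^{(k)}}$ jump upwards for each $j\ne k$. As $\X_{\T_{s{\rm e}_i}}=-s{\rm e}_i$, the term $X^{j,j}_{T^{(j)}}$ must jump downwards. Since $X^{j,j}$ has no negative jumps, $T^{(j)}$ jumps too.
\end{proof}

The second assumption holds when the columns have densities, which is the setting of \cite[Corollary 3.1]{cm}. Without it, $\nu_i$ may also charge the boundary of the orthant, and we do not give that part in closed form.

As an example, let $d=2$, let $X^{1,1}$ and $X^{2,2}$ be Brownian motions with drift, with densities $p^{(1)}_s$ and $p^{(2)}_s$, and let $X^{i,j}_s=a_{i,j}s$ with $a_{i,j}>0$ for $i\ne j$. The columns have no density. Corollary \ref{cor:levy} shows that the L\'evy measure of $s\mapsto\T_{s{\rm e}_1}$ is
\[\frac{a_{2,1}}{t_2}\,p^{(1)}_{t_1}(-a_{1,2}t_2)\,p^{(2)}_{t_2}(-a_{2,1}t_1)\,\dd t_1\dd t_2,\qquad t\gg0.\]

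In \eqref{eq:intro} the weight does not depend on the law of the field. By \eqref{eq:conv}, the same is true jointly at two levels $0\le r\le r'$, where the weight is a product of two such factors. We end by showing that this property fails outside the orthant and at non-comparable levels. Let $\mathcal N$ be the set of pairs $(r,r')$ of non-comparable points of $\R_+^2$.

\begin{proposition}\label{prop:no}
Let $d=2$. There are two spaLf's satisfying $(H)$ such that no single measurable function $w$ satisfies, for both of them,
\begin{equation}\label{eq:no1}
\int_{r\in\R^2}\p(\T_r\in\dd t,\,\XX_{\T_r}\in\dd x)\,\dd r=w(t,x)\,\p(\XX_t\in\dd x)\,\dd t,\qquad t\gg0.
\end{equation}
The same is true of the identity
\begin{multline}\label{eq:no2}
\int_{(r,r')\in\mathcal N}\p(\T_r\in\dd t,\,\XX_{\T_r}\in\dd x,\,\T_{r'}\in\dd t',\,\XX_{\T_{r'}}\in\dd x')\,\dd r\,\dd r'\\
=w(t,x,t',x')\,\p(\XX_t\in\dd x,\,\XX_{t'}\in\dd x')\,\dd t\,\dd t',\qquad t,t'\gg0.
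\end{multline}
\end{proposition}
\begin{proof}
For $k\in\{1,2\}$, let $X^{1,1}_s=X^{2,2}_s=-s$, $X^{2,1}=N$ and $X^{1,2}=(2/k)N'$, where $N$ and $N'$ are independent standard Poisson processes. Hypothesis $(H)$ holds with $\lambda=(1,1)$.

Let $\mathcal L=\{t\gg0:\T_{-\X_t}=t\}$. By Lemma \ref{lem:least}, $t\mapsto-\X_t$ is a bijection from $\mathcal L$ onto $\{r:\T_r\in(0,\infty)^2\}$, with inverse $\T$. It is a translation on each of countably many rectangles, so it preserves Lebesgue measure. Hence \eqref{eq:no1} forces
\[w(t,x)=\p(t\in\mathcal L\,|\,\XX_t=x),\]
and \eqref{eq:no2} forces
\[w(t,x,t',x')=\p(t,t'\in\mathcal L\,|\,\XX_t=x,\,\XX_{t'}=x')\quad\mbox{when }(-x\one,-x'\one)\in\mathcal N.\]
These equalities hold for almost all times, whenever the conditioning event has positive probability. We take $x_{2,1}=x'_{2,1}=1$ and $x_{1,2}=x'_{1,2}=2$, which has positive probability for both values of $k$.

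We have $t\notin\mathcal L$ if and only if some $s\in[0,t]\setminus\{0\}$ satisfies
\[s_1\le X^{1,2}_{t_2}-X^{1,2}_{t_2-s_2}\qquad\mbox{and}\qquad s_2\le N_{t_1}-N_{t_1-s_1}.\]
Let $t_2>1$, and suppose that $N$ has a single jump before $t_1$, at time $p$. These inequalities force $0<s_2\le1$ and $s_1>t_1-p$. It follows that
\begin{equation}\label{eq:crit}
t\notin\mathcal L\iff t_1-p<X^{1,2}_{t_2}-X^{1,2}_{t_2-1}.
\end{equation}

Take first $t_1<1<t_2$. By \eqref{eq:crit}, $t\in\mathcal L$ if and only if none of the $k$ jumps of $X^{1,2}$ in $(0,t_2]$ falls in $(t_2-1,t_2]$. So $w(t,x)=(1-1/t_2)^k$, which depends on $k$.

Take next $t_1'>2$, $1<t_1-t_1'<2$, $t_2>1$ and $t_2'>t_2+1$. The levels $(t_1-2,t_2-1)$ and $(t_1'-2,t_2'-1)$ form a pair in $\mathcal N$. Under the conditioning, $p$ is uniform on $(0,t_1')$, the $k$ jump times of $X^{1,2}$ before $t_2'$ are uniform on $(0,t_2)$, and all these times are independent. By \eqref{eq:crit}, $t'\in\mathcal L$. Since $t_1-p>1$, we have $t\notin\mathcal L$ if and only if $p>t_1-2$ and all $k$ jumps fall in $(t_2-1,t_2]$. Therefore
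\[w(t,x,t',x')=1-\frac{2-(t_1-t_1')}{t_1'\,t_2^{\,k}},\]
which again depends on $k$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{al} \textsc{L.~Alili and L.~Chaumont}: A new fluctuation identity for L\'evy processes and some applications. {\it Bernoulli} 7, 557--569, (2001).
\bibitem{an} \textsc{O.~Angtuncio Hern\'andez}: Fast simulation of size-constrained multitype Bienaym\'e-Galton-Watson forests and applications. arXiv:2003.03036.
\bibitem{ac} \textsc{O.~Angtuncio Hern\'andez and D.~Clancy Jr.}: Multitype L\'evy trees as scaling limits of multitype Bienaym\'e-Galton-Watson trees. arXiv:2502.04238.
\bibitem{bs} \textsc{A.~Bacher and G.~Schaeffer}: Multivariate Lagrange inversion formula and the cycle lemma. {\it The Seventh European Conference on Combinatorics, Graph Theory and Applications}, Pisa, 2013.
\bibitem{be} \textsc{J.~Bertoin}: {\it L\'evy processes}. Cambridge University Press, 1996.
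\bibitem{bcp} \textsc{J.~Bertoin, L.~Chaumont and J.~Pitman}: Path transformations of first passage bridges. {\it Electron. Commun. Probab.} 8, 155--166, (2003).
\bibitem{bl} \textsc{B.~Bond and L.~Levine}: Abelian networks III. The critical group. {\it J. Algebraic Combin.} 43, 635--663, (2016).
\bibitem{cl} \textsc{L.~Chaumont and R.~Liu}: Coding multitype forests: application to the law of the total population of branching forests. {\it Trans. Amer. Math. Soc.} 368, 2723--2747, (2016).
\bibitem{cma} \textsc{L.~Chaumont and J.~Ma{\l}ecki}: Short proofs in extrema of spectrally one sided L\'evy processes. {\it Electron. Commun. Probab.} 23, no. 55, (2018).
\bibitem{cm} \textsc{L.~Chaumont and M.~Marolleau}: Fluctuation theory for spectrally positive additive L\'evy fields. {\it Electron. J. Probab.} 25, no. 161, (2020). Statements are numbered as in arXiv:1912.10474, December 2019.
\bibitem{fe} \textsc{W.~Feller}: {\it An introduction to probability theory and its applications}, Vol.~II, second edition. Wiley, 1971.
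\bibitem{fr} \textsc{D.H.~Fremlin}: {\it Measure theory}, Vol.~2. Torres Fremlin, Colchester, 2001.
\bibitem{ka} \textsc{O.~Kallenberg}: Ballot theorems and sojourn laws for stationary processes. {\it Ann. Probab.} 27, 2011--2019, (1999).
\bibitem{ta} \textsc{L.~Tak\'acs}: {\it Combinatorial methods in the theory of stochastic processes}. Wiley, 1967.
\bibitem{tam} \textsc{A.~Tamir}: Minimality and complementarity properties associated with Z-functions and M-functions. {\it Math. Programming} 7, 17--31, (1974).
\bibitem{ve} \textsc{W.~Vervaat}: A relation between Brownian bridge and Brownian excursion. {\it Ann. Probab.} 7, 143--149, (1979).
\end{thebibliography}

\end{document}
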